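# Exact Associative Recall from the Spectral Density of Regular Neuronal Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Costa and Barbosa counted the connections and cycles of a lattice of identical neurons by autoconvolution of the cell shape, and observed in simulations that the shape affects Hopfield recall. This paper proves that the same autoconvolutions determine recall exactly, for large cells whose axon lies outside the convex hull of the dendrites. With $M$ synapses per neuron and $\alpha M$ stored patterns, the final overlap and the capacity for steady recall are explicit functionals of the spectral density. Below capacity, a cue at the border of a region recalls the pattern throughout it, even when the region is exponentially large in $M$. A straight dendrite is the worst shape at every load, and all capacities lie between $0.186$ and $2/\pi$. A fan of $q\ge2$ straight dendrites has capacity exactly $(2/\pi)(1-1/q)$. For arbitrary shapes, the results describe the first passage of a wave of activation.

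## I. Introduction

The shape of a neuron selects the cells from which it receives signals, and so constrains what a network can remember. Costa and Barbosa [1] studied this constraint by repeating one cell along a lattice. They expressed connection and cycle counts through autoconvolutions and the spectral density. They also noted that a displaced axon carries signals horizontally along the tissue. Their link to memory was numerical: in networks of 441 neurons, more widely spread shapes recalled better.

Statistical mechanics predicts a capacity of $0.138$ patterns per synapse for full connectivity [2], and gives $2/\pi$ for extreme asymmetric dilution [3]. Canning and Gardner [4] included the loops of symmetric translation-invariant networks by the replica method. Theirs is the closest earlier formula to ours, which has the same form when the spectrum is real. Related calculations treat layered networks [5], sequence memories with loops [6] and random networks with local motifs [7]. These treatments of loops are not proofs. Rigorous work on general architectures gives lower bounds on capacity under a spectral gap condition [8,9], which local lattices do not satisfy. Rigorous dynamical mean-field theories [10,11] concern a bounded time horizon.

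The present work determines the final state of the network, which may take exponentially many updates to reach. To our knowledge it gives the first proved formula for overlap and capacity as functions of a planar cell shape. A displaced axon orders the neurons, so that the stored bits of each cell are independent of the states of its inputs. Similar independence is used for sequential unmasking in a fully connected network in [12]. We split the interference between patterns into fresh noise and a response, as in self-consistent signal-to-noise analysis [13]. Martingale estimates control the noise, and the recalled signal itself prevents the errors from accumulating.

## II. Methodology

### The network

Let $D\subset\mathbb Z^2$ be the $M$ dendrite points, measured from the axon, and let $R=\max_{d\in D}|d|$. Neuron $i$ receives input from the neurons in $i+D$. Put $f=\mathbf 1_D/M$ and $B_{ij}=f(j-i)$, so that $MB$ is the adjacency matrix.

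We assume that $D$ is *acyclic*, meaning that its convex hull does not contain the origin. The lattice then has a translation-invariant total order in which each neuron comes after its inputs. The *ancestors of generation $k$* of $i$ are the points $i+d_1+\dots+d_k$ with all $d_s\in D$.

The network stores independent uniform sign patterns $\xi^0,\dots,\xi^P$ and updates by

$$
S_i\to\operatorname{sign}\Big(\sum_jJ_{ij}S_j\Big),\qquad J_{ij}=B_{ij}\sum_{\mu=0}^P\xi_i^\mu\xi_j^\mu ,\tag{1}
$$

with a fixed rule for ties. The pattern to be recalled is $\xi^0$, and we write $x_i=\xi_i^0S_i$.

A *cue* for a finite region $\Omega$ is given by numbers $p_i\in[0,1]$ and $r_i\in[0,1-p_i]$, with $p_i=0$ outside $\Omega$. Neuron $i$ is free to follow Eq. (1) with probability $p_i$. Otherwise it is clamped to a noisy copy of its bit, with $\mathbb E[x_i\mathbf 1_{\text{clamped}}]=r_i$. These choices and errors are independent of one another and of the patterns.

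By induction along the order, the network has a unique fixed point. It is reached from every initial state, under every schedule that keeps updating all free neurons. All statements below concern this fixed point.

The model also applies to an arbitrary shape when a wave visits the neurons once, column by column, and unvisited neurons are silent ($S_j=0$). In that case $D$ is the upstream part of the dendritic tree.

Condition on $\xi^0$. The vectors $\xi_i=(\xi_i^0\xi_i^\mu)_{\mu=1}^P$ consist of independent signs. Define

$$
z_j=x_j\xi_j,\qquad b_i=\sum_jB_{ij}x_j,\qquad v_i=\sum_jB_{ij}z_j,\qquad \sigma_i=\|v_i\|,\qquad y_i=b_i/\sigma_i .
$$

A free neuron satisfies $x_i=\operatorname{sign}(b_i+\xi_i\cdot v_i)$. Thus $b_i$ is the overlap on its dendritic field, and $y_i$ is its signal-to-noise ratio.

We consider sequences of shapes with $M\to\infty$ and $P/M\to\alpha\in(0,\infty)$. An event holds *with overwhelming probability* (w.o.p.) if, for all large $M$, its probability is at least

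$$
1-|\Omega|^2e^{-cM}.
$$

Here $c>0$ and the threshold on $M$ do not depend on $\Omega$ or on the cue.

Two functions appear throughout:

$$
\Psi(y)=\operatorname{erf}(y/\sqrt2),\qquad U(y)=y\Psi'(y)/\Psi(y).
$$

Since $1/U(y)=\int_0^1e^{y^2(1-t^2)/2}dt$, the function $U$ decreases from $1$ to $0$ on $(0,\infty)$, and

$$
1+y^2/3<1/U(y)<e^{y^2/2}.\tag{2}
$$

### Fresh noise

A bar over a variable of neuron $j$ denotes its conditional mean given the pattern bits and cue variables of all earlier neurons. Bessel's inequality gives $\|\bar z_j\|\le1$. Put $\eta_j=z_j-\bar z_j$ and $\zeta_i=\sum_jB_{ij}\eta_j$.

**Lemma 1.** For each $\delta_0\in(0,1)$, w.o.p. all $i,l\in\Omega$ satisfy

$$
|b_i-(B\bar x)_i|\le\delta_0,\qquad \|\zeta_i\|_\infty\le\delta_0,\qquad |\zeta_i\cdot\zeta_l-P(BB^T)_{il}|\le\delta_0 .
$$

*Proof.* The first two bounds follow from Azuma's inequality, applied to sums of $M$ martingale differences bounded by $2/M$.

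For the third, by polarization it suffices to treat $\|Z\|^2$ for $Z=\sum_jw_j\eta_j$ with $w_j=(B_{ij}\pm B_{lj})/2$. Note that $\sum_j w_j^2\le1/M$. Writing $Z_{<j}$ for the partial sums,

$$
\|Z\|^2=\sum_jw_j^2\|\eta_j\|^2+2\sum_jw_j\,\eta_j\cdot Z_{<j}.
$$

As $\|\eta_j\|^2=P+O(\sqrt P)$, the first term is $P\sum_jw_j^2+O(M^{-1/2})$.

The second term is a martingale. Stop it when its modulus first exceeds $\delta_0/4$. Until then, the same identity gives $\|Z_{<j}\|\le C$. Since $|z_j\cdot Z_{<j}|=|\xi_j\cdot Z_{<j}|$, Hoeffding's inequality makes the $j$th increment conditionally sub-Gaussian with variance proxy $Cw_j^2$. Stopping therefore has probability at most $2e^{-c\delta_0^2M}$. A union bound over neurons, pairs and coordinates finishes the proof. ∎

### The response of one neuron

Euclidean estimates of the following kind are known for threshold functions [14]. We also need an $\ell^3$ estimate with exponent larger than one.

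**Lemma 2.** Let $\xi$ be a vector of independent uniform signs. Let $\sigma=\|v\|$ lie in a fixed compact subset of $(0,\infty)$, and let $\|v\|_3\le\beta$ with $\beta$ small. Put $x=\operatorname{sign}(b+\xi\cdot v)$ and $g=\Psi'(b/\sigma)/\sigma$. Uniformly in $b$,

$$
\mathbb Ex=\Psi(b/\sigma)+O(\beta^3),\qquad \mathbb E[x\xi]=gv+e,
$$

where $\|e\|=O(\beta^{1/6})$ and $\|e\|_3=O(\beta^{10/9})$.

*Proof.* By the Berry–Esseen theorem, replacing $\xi\cdot v$ by a Gaussian of the same variance changes the mean of a function of total variation $V$ by $O(V\beta^3)$. This proves the first assertion.

Apply the same theorem with coordinate $\mu$ omitted, and put $\sigma_\mu^2=\sigma^2-v_\mu^2$. Since $|v_\mu|\le\beta$,

$$
\mathbb E[x\xi_\mu]=\tfrac12\Big[\Psi\Big(\frac{b+v_\mu}{\sigma_\mu}\Big)-\Psi\Big(\frac{b-v_\mu}{\sigma_\mu}\Big)\Big]+O(\beta^3)=gv_\mu+O(\beta^3).
$$

Hence $\|e\|_\infty=O(\beta^3)$.

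Next let $x_\tau=\Psi((b+\xi\cdot v)/\tau)$. Berry–Esseen gives $\mathbb E(x-x_\tau)^2=O(\tau+\beta^3)$. By Bessel's inequality, this also bounds $\|\mathbb E[(x-x_\tau)\xi]\|^2$. Averaging over $\xi_\mu$ and expanding,

$$
\mathbb E[x_\tau\xi_\mu]=v_\mu\big(\mathbb E\,\partial_bx_\tau+O(\beta/\tau^2)\big),\qquad 
\mathbb E\,\partial_bx_\tau=g+O(\tau^2+\beta^3/\tau).
$$

The choice $\tau=\beta^{1/3}$ gives $\|e\|=O(\beta^{1/6})$. Finally, $\|e\|_3^3\le\|e\|_\infty\|e\|^2$. ∎

### Propagation along the network

Define

$$
m_j=p_j\Psi(y_j)+r_j,\qquad g_j=p_j\Psi'(y_j)/\sigma_j,
$$

with $m_j=r_j$ and $g_j=0$ outside $\Omega$. Put $G=\operatorname{diag}(g_j)$, $W=\sum_{k\ge0}(BG)^k$ and $K=WB$.

**Proposition 3.** Fix $\varepsilon>0$. There are constants $C$ and $\theta<1$ such that, for every small $\delta>0$, the following holds w.o.p. If $i\in\Omega$ and $b_l\ge\varepsilon$ for all earlier $l\in\Omega$, then

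$$
|b_i-(Bm)_i|\le\delta,\qquad \Big|\sigma_i^2-P\sum_jK_{ij}^2\Big|\le\delta,\qquad |\bar x_i-m_i|\le\delta,\tag{3}
$$

$$
\alpha/2\le\sigma_i^2\le C,\qquad \sum_j\big((BG)^k\big)_{ij}\le C\theta^k\quad(k\ge0).\tag{4}
$$

*Proof.* We will choose $\beta$ small and then $\delta_0$ much smaller. Work on the event of Lemma 1. There $\sigma_l\le\|\zeta_l\|+1\le C$ throughout $\Omega$.

We prove the assertions, together with $\|v_i\|_3\le\beta$, by induction along the order. Lemma 2 applies to every earlier $j\in\Omega$ and gives

$$
\bar x_j=m_j+O(\beta^3),\qquad \bar z_j=g_jv_j+e_j .
$$

Outside $\Omega$ these relations hold without error. So $b_l=(Bm)_l+O(\delta_0+\beta^3)$ for $l=i$ and all earlier $l\in\Omega$.

Earlier neurons of $\Omega$ have $y_j\ge\varepsilon/C$. With $U_0=U(\varepsilon/C)<1$, they satisfy

$$
g_jb_j=p_jU(y_j)\Psi(y_j)\le U_0m_j .
$$

Hence $(BGb)_i\le1$, and $(BGb)_l\le\theta b_l$ at earlier $l\in\Omega$, where $\theta=(1+U_0)/2$. It follows that $((BG)^kb)_i\le\theta^{k-1}$ for $k\ge1$. Since $b_j\ge\varepsilon$ at every earlier site with $g_j\ne0$, this proves the second part of Eq. (4). Its constants do not depend on $\beta$ or $\delta_0$.

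Iterating $v=\zeta+Be+BGv$ gives

$$
v_i=\sum_lW_{il}\big(\zeta_l+(Be)_l\big),\qquad W_{il}\ge0,\qquad \sum_lW_{il}\le C.
$$

By the two lemmas, $\|v_i\|_3\le C(\delta_0^{1/3}+\beta^{10/9})\le\beta$, and

$$
\sigma_i^2=P(WBB^TW^T)_{ii}+O(\delta_0+\beta^{1/6}).
$$

This is the middle estimate in Eq. (3). As $K\ge B$ entrywise, it implies $\sigma_i^2\ge\alpha/2$. Lemma 2 now applies at $i$ and gives the last estimate in Eq. (3). ∎

## III. Morphology

The shape enters through the overlaps of its autoconvolutions,

$$
c_{kl}=M\sum_jf^{*(k+1)}(j)\,f^{*(l+1)}(j),\qquad k,l\ge0 .
$$

They satisfy $c_{00}=1$ and $0\le c_{kl}\le1$. The integer $M^{k+l+1}c_{kl}$ counts the pairs of paths from the origin, of lengths $k+1$ and $l+1$, with a common end.

Let $\rho$ be the spectral density of $B$ on a large periodic lattice, that is, the distribution of the Fourier transform $\lambda$ of $f$. By Parseval's identity,

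$$
F(u):=\sum_{k,l\ge0}c_{kl}u^{k+l}=M\int\frac{|\lambda|^2}{|1-u\lambda|^2}\,\rho(d\lambda),\qquad0\le u<1.\tag{5}
$$

We assume from now on that each $c_{kl}$ converges along our sequence of shapes, as always happens along a subsequence. The same symbols denote the limits.

Let $F_n$ be the part of the series with $k,l\le n$. In the setting of Proposition 3, suppose that $g_-\le g_j\le g_+$ on the first $n$ generations of ancestors of $i$, with $g_\pm$ bounded and nonnegative. All terms of $K$ are nonnegative, and Eq. (4) bounds their tail. Therefore, for large $M$,

$$
\alpha F_n(g_-)-2\delta\le\sigma_i^2\le\alpha F_n(g_+)+2\delta+C\theta^n.\tag{6}
$$

A *fan with $q$ arms* is a shape $\{td_s:1\le t\le M/q,\ 1\le s\le q\}$, where the $d_s$ are fixed, pairwise nonparallel lattice vectors in an open half-plane bounded by a line through the origin. The case $q=1$ is a straight dendrite.

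**Proposition 4.**

1. Every acyclic shape satisfies $1\le F(u)\le1/(1-u)$.
2. Fans with $q$ arms have $F(u)=1/(1-u/q)$.
3. $F\equiv1$ if and only if $d_1+d_2=d_3+d_4$ has $o(M^3)$ solutions in $D$.
4. For given dendrites, every axon position gives $F(u)\ge\sum_kc_{kk}u^{2k}$. The right side does not depend on the position. Equality holds when the axon displacement divided by the dendritic diameter tends to infinity.

*Proof.* (1) Take a pair of paths from the origin with a common end and total length $n+2$. Let two walkers follow them. At each move, the walker who is less far upstream in the order takes its next step, with ties going to the first walker. A walker who has finished is strictly ahead of one who has not, so this rule traverses both paths.

The resulting sequence of $n+2$ steps determines the pair. Its last step is determined by the others, because the walkers must meet. There are thus at most $M^{n+1}$ pairs, and

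$$
\sum_{k+l=n}c_{kl}\le1 .
$$

(2) For $D=\{d,2d,\dots,Md\}$, any $n+1$ moves leave the walkers at most $M$ multiples of $d$ apart. They coincide for at most $M^n$ sequences. In all other cases one further step makes them meet. So the preceding sum is at least $1-1/M$, which settles $q=1$.

For general $q$, pairs of paths within a single arm number $(1+o(1))\,q(M/q)^{n+1}$. Pairs using more than one arm satisfy two independent linear equations in their $n+2$ step lengths, so they number $O(M^n)$. The coefficient of $u^n$ therefore tends to $q^{-n}$.

(3) The number of solutions is $M^3c_{11}$. The measure $\nu=M|\lambda|^2\rho$ is a probability measure on the unit disc, and $c_{kl}=\int\lambda^k\bar\lambda^l\,d\nu$. Hence $c_{kl}\le\sqrt{c_{11}}$ whenever $k+l\ge1$.

(4) Translating $D$ does not change $c_{kk}$. Suppose $D$ lies within distance $r$ of a point $s$ with $|s|>(k+l+2)r$. If $k\ne l$, the two autoconvolutions defining $c_{kl}$ then have disjoint supports. ∎

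## IV. Associative Recall

Define

$$
\boxed{\ a(y)=\frac{\Psi(y)^2}{y^2\,F(U(y))},\qquad \alpha_c=\sup_{y>0}a(y).\ }\tag{7}
$$

For $\alpha<\alpha_c$, let $y_*$ be the largest root of $a(y)=\alpha$, and put $m_*=\Psi(y_*)$. Call $\alpha$ *regular* if $a'(y_*)\ne0$, in which case $a'(y_*)<0$. As $a$ is analytic and nonconstant, all but countably many loads below $\alpha_c$ are regular. The *depth* of a neuron is its distance from the complement of $\Omega$, divided by $R$.

**Theorem 5.** Fix $\varepsilon>0$. In each case below there is a constant $L$, independent of $M$ and $\Omega$, for which the conclusion holds w.o.p.

**(a) Recall below capacity.** Let $\alpha<\alpha_c$ be regular. There is a cue with $p_i=\min(1,\operatorname{depth}(i)/L)$ for which all local overlaps in $\Omega$ exceed a positive constant, and every neuron of depth at least $L$ satisfies

$$
|b_i-m_*|\le\varepsilon,\qquad|\bar x_i-m_*|\le\varepsilon,\qquad|y_i-y_*|\le\varepsilon.\tag{8}
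$$

**(b) A sharp border.** Suppose $y_1\ge1$ and $a(y_1)>\alpha$. Let all of $\Omega$ be free, with $r_j\ge\Psi(y_1)$ outside it. Then $y_i\ge y_1$ throughout $\Omega$. If also $a>\alpha$ on $[y_1,y_*)$, then Eq. (8) holds at depth at least $L$.

**(c) No steady recall above capacity.** Let $\alpha>\alpha_c$. There is $\kappa>0$ such that, for any cue, either $b_i<\varepsilon$ somewhere in $\Omega$, or $y_i$ varies by at least $\kappa$ in every disc of radius $LR$ on which $p=1$.

**(d) Converse at prescribed quality.** Suppose $y_0\ge1$ and $a<\alpha$ on $[y_0,\infty)$. For any cue, either $b_i<\varepsilon$ somewhere in $\Omega$, or every such disc contains a neuron with $y_i<y_0$.

Parts (a) and (c) identify $\alpha_c$ as the capacity for *steady recall*, meaning recall that is nowhere lost and whose quality becomes uniform away from the cue. Parts (b) and (d) need no uniformity. They show that $\max_{y\ge y_0}a(y)$ is the threshold load for keeping every signal-to-noise ratio at least $y_0$. This covers all prescribed error rates up to $(1-\Psi(1))/2\approx16\%$.

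### Proof of (b), (c) and (d)

Here $o(1)$ denotes an error that can be made arbitrarily small by taking $n$ large and $\delta$ small. Set

$$
T(y)=\frac{\Psi(y)}{\sqrt{\alpha F(U(y))}}=y\sqrt{a(y)/\alpha}.
$$

This function is continuous and increasing.

Where $p_j=1$ we have $g_j=y_j\Psi'(y_j)/b_j$, and $y\Psi'(y)$ decreases for $y\ge1$. Suppose that Proposition 3 applies, and that $p_j=1$ and $1\le y_-\le y_j\le y_+$ within distance $(n+1)R$ of $i$. Within distance $nR$, Eq. (3) gives

$$
\Psi(y_-)-\delta\le b_j\le\Psi(y_+)+\delta,\qquad U(y_+)-O(\delta)\le g_j\le U(y_-)+O(\delta).
$$

By Eq. (6),

$$
T(y_-)-o(1)\le y_i\le T(y_+)+o(1).\tag{9}
$$

For (b), suppose inductively that $y_j\ge y_1$ and $b_j\ge1/2$ at all earlier $j\in\Omega$. Then $m_j\ge\Psi(y_1)$ at every earlier site, and $g_j=0$ outside $\Omega$. The argument for the lower bound in Eq. (9) therefore applies at any depth. It gives $b_i\ge\Psi(y_1)-\delta\ge1/2$ and $y_i\ge T(y_1)-o(1)\ge y_1$, closing the induction.

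By Eq. (4), also $y_i\le\sqrt{2/\alpha}$. Under the additional hypothesis, the iterates of $T$ from $y_1$ and from $\sqrt{2/\alpha}$ both converge to $y_*$. A bounded number of applications of Eq. (9), followed by Eq. (3), proves Eq. (8).

For (d), suppose $b\ge\varepsilon$ on $\Omega$ and $y\ge y_0$ on the disc. The iterates of $T$ from $\sqrt{2/\alpha}$ fall below $y_0$ after finitely many steps. Applying Eq. (9) on shrinking concentric discs gives a contradiction.

For (c), suppose $b\ge\varepsilon$ on $\Omega$, and that $y_j$ stays within $\kappa$ of its value $y$ at the centre $i$ of the disc. By Eq. (4), $y$ lies in a fixed compact subset of $(0,\infty)$. Near the centre, Eq. (3) gives $b_j=\Psi(y)+O(\kappa+\delta)$ and $g_j=U(y)+O(\kappa+\delta)$. Equation (6) then gives $\sigma_i^2=\alpha F(U(y))+O(\kappa)+o(1)$. Hence $a(y)=\alpha+O(\kappa)+o(1)$, which is impossible for small $\kappa$. ∎

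### Proof of (a)

The comparison used above fails when $y<1$. We instead connect the clamped state to the recalled state by a path of uniform solutions, and show that the network follows this path.

*The cue.* Put $U_*=U(y_*)$. For $p\in[0,1]$, define $u(p)\in[0,U_*]$ by

$$
u\sqrt{\alpha F(u)}=p\Psi'(y_*),
$$

and set

$$
\sigma(p)=\sqrt{\alpha F(u(p))},\qquad b(p)=y_*\sigma(p),\qquad r(p)=b(p)-pm_* .
$$

These functions are Lipschitz, with $u(1)=U_*$, $b(1)=m_*$ and $b(p)\ge b(0)>0$. For $p>0$,

$$
b(p)/m_*=\sigma(p)/\sigma(1)=pU_*/u(p)\in[p,1].
$$

Thus $0\le r(p)\le(1-p)m_*$, and $r_i=r(p_i)$ defines a cue.

*Linearization.* In $\Omega$ write $b_j=b(p_j)e^{\hat b_j}$ and $\sigma_j=\sigma(p_j)e^{\hat\sigma_j}$. Outside $\Omega$ set $\hat b_j=\hat\sigma_j=0$. Put

$$
\hat y=\hat b-\hat\sigma,\qquad \hat g=-\hat\sigma-y_*^2\hat y .
$$

Fix a small $\kappa>0$ and suppose that $|\hat b_j|,|\hat\sigma_j|\le\kappa$ at all sites earlier than $i\in\Omega$. We prove the same bound at $i$. Proposition 3 applies, with $b(0)/2$ as the lower bound on overlaps. At earlier sites,

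$$
m_j=b(p_j)\big(1+u(p_j)\hat y_j\big)+O(\kappa^2),\qquad g_j=u(p_j)e^{\hat g_j+O(\kappa^2)}.
$$

Freeze $u=u(p_i)$. Let $\Lambda_{lj}$ be the derivative of $\frac12\log\sum_tK_{lt}^2$ with respect to $\log g_j$, evaluated at $g\equiv u$. This kernel is nonnegative, translation-invariant and supported on ancestors. As $M\to\infty$, its row sum tends to

$$
\ell(u)=\frac{uF'(u)}{2F(u)} .
$$

The function $\ell$ is nondecreasing, because $F$ has nonnegative coefficients.

For $l=i$ and every ancestor $l$ of $i$, we claim that

$$
\hat b_l=u(B\hat y)_l+O(\omega_l),\qquad \hat\sigma_l=(\Lambda\hat g)_l+O(\omega_l),\tag{10}
$$

where $\omega_l=\kappa^2+\delta+(1+|l-i|/R)/L$.

For $l\in\Omega$, this is the Taylor expansion of Eq. (3), using $|p_j-p_i|\le|j-i|/(RL)$. The expansion is uniform for two reasons. The monomials of degree $n$ in $M\sum_tK_{lt}^2$ have total coefficient at most one, and involve only sites within distance $nR$ of $l$. Also, $g_j\le U_*e^{C\kappa}<1$. For $l\notin\Omega$, the left sides vanish and $u=O(p_i)=O(\omega_l)$, so Eq. (10) holds there too.

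*Inversion.* Put $\Gamma(w)=y_*^2/(1-uw)-1$. Eliminating $\hat b$ from Eq. (10) gives

$$
\hat y=-(1-uB)^{-1}\hat\sigma+O(\omega),\qquad \big(1-\Lambda\Gamma(B)\big)\hat\sigma=O(\omega).\tag{11}
$$

Let $\Gamma_*=y_*^2/(1-U_*)-1$. By Eq. (2), $1-U_*\le y_*^2/2$, so $\Gamma_*\ge1$. The map $\Gamma$ sends the unit disc to a disc with a real diameter contained in $[-1,\Gamma_*]$. Hence $|\Gamma|\le\Gamma_*$ on the unit disc.

Differentiating Eq. (7), with $yU'/U=1-y^2-U$, gives

$$
\frac{y_*a'(y_*)}{a(y_*)}=2(1-U_*)\big(\ell(U_*)\Gamma_*-1\big).
$$

Regularity therefore says exactly that $\ell(U_*)\Gamma_*<1$.

For $\vartheta>1$, give convolution kernels the submultiplicative norm $\|Q\|_\vartheta=\sum_j|Q_{0j}|\vartheta^{|j|/R}$. Then $\|B\|_\vartheta\le\vartheta$. Counting monomials as above gives

$$
\|\Lambda\|_\vartheta\le \frac{u\vartheta F'(u\vartheta)}{2F(u)}+o(1)\qquad(M\to\infty).
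$$

For $\vartheta$ near one, Cauchy's estimate gives $\|\Gamma(B)^n\|_\vartheta\le C_\vartheta\max_{|w|=\vartheta^2}|\Gamma(w)|^n$. The kernels $\Lambda$ and $B$ commute. So for a fixed $\vartheta$ sufficiently close to one,

$$
\big(1-\Lambda\Gamma(B)\big)^{-1}=\sum_{n\ge0}\Lambda^n\Gamma(B)^n
$$

has bounded norm, uniformly in $u\le U_*$ and large $M$.

All these kernels involve only a site and its ancestors. They preserve bounds of the form $O(\omega)$, since $\omega_{l+j}\le(1+|j|/R)\,\omega_l$. Equation (11) thus yields

$$
|\hat b_i|+|\hat\sigma_i|\le C(\kappa^2+\delta+1/L).
$$

Choose $\kappa$ small, and then $\delta$ and $1/L$ small. The right side is then at most $\kappa$, closing the induction. At depth at least $L$ we have $p_i=1$, and Eq. (8) follows. ∎

### Prototypical shapes

**Corollary 6.**

1. Among acyclic shapes, the straight dendrite minimizes $\alpha_c$. It also minimizes $m_*$ at every load below its capacity. All shapes satisfy
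$$
0.186<\max_{y>0}\frac{\Psi(y)\big(\Psi(y)-y\Psi'(y)\big)}{y^2}\le\alpha_c\le\frac2\pi .
$$
2. The value $2/\pi$ is attained exactly under condition 3 of Proposition 4, for instance by the curved dendrite $\{(t,t^2):1\le t\le M\}$.
3. For given dendrites, a remote axon maximizes both $\alpha_c$ and $m_*$ among acyclic positions.
4. For fans, $m_*$ increases strictly with $q$, and
$$
\alpha_c=\frac2\pi\Big(1-\frac1q\Big)\qquad(q\ge2).
$$
5. For fans with $q\ge3$, the converse needs no steadiness assumption. Given $\alpha>\alpha_c$ and $\varepsilon>0$, there is $L$ such that any cue with $p=1$ on a disc of radius $LR$ gives, w.o.p., $b_i<\varepsilon$ somewhere in $\Omega$.

*Proof.* Decreasing $F$ increases $a$, and hence $\alpha_c$ and $y_*$. This gives all the comparisons, by Proposition 4. The numerical bound follows at $y=1.65$ from the tabulated values $\Psi\approx0.9011$ and $\Psi'\approx0.2045$. The function $\Psi(y)^2/y^2$ decreases strictly from $2/\pi$, so $\alpha_c=2/\pi$ precisely when $F\equiv1$.

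For a fan, $\ell(u)=u/(2(q-u))$. The inequality $a'(y)<0$ is then equivalent to $Uy^2<(1-U)(2q-U)$. Equation (2) gives $Uy^2<3(1-U)$. So $a$ decreases when $q\ge2$, and $\alpha_c=a(0^+)$, proving part 4.

For part 5, suppose $b\ge\varepsilon$ on $\Omega$. On concentric discs whose radii are multiples of $(n+1)R$, consider $Y=\max y_j$, $\sigma_-=\min\sigma_j$ and $\sigma_+=\max\sigma_j$. These are bounded and monotone in the radius. For large $L$, they are therefore almost equal on some two consecutive discs. Equations (3) and (6) then give, with arbitrarily small errors,

$$
Y\sigma_-\le\Psi(Y),\qquad \sigma_-^2\ge\alpha F\big(\Psi'(Y)/\sigma_+\big),\qquad \sigma_+^2\le\alpha F\big(\Psi'(0)/\sigma_-\big).\tag{12}
$$

Here $\sigma_-^2\ge\alpha-2\delta>\frac23\Psi'(0)^2$. The arguments of $F$ are thus at most $\sqrt{3/2}$, within the radius of convergence $q$. Since $Y$ is bounded away from zero, compactness reduces the claim to showing that Eq. (12) has no such solution with $Y>0$.

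Write $\sigma_-=\Psi'(0)e^{-s}$, $\sigma_+=\Psi'(0)e^t$ and $\Delta=\frac12\log(\alpha/\alpha_c)>0$. Put

$$
\phi(x)=\tfrac12\log\frac{F(e^x)}{F(1)},\qquad H(x)=-\log\int_0^1e^{-x\tau^2/2}d\tau .
$$

The inequalities become

$$
0<H(Y^2)\le s\le\tfrac12\log\tfrac32,\qquad -s\ge\Delta+\phi(-Y^2/2-t),\qquad t\le\Delta+\phi(s).
$$

The function $\phi$ is increasing and convex, with $\phi(0)=0$, $\phi'(0)\le1/4$ and $\phi'\le1/2$ on $[0,s]$. Hence

$$
s\le-\Delta+\tfrac14\big(Y^2/2+\Delta+s/2\big),
$$

which gives $s<Y^2/7$.

On the other hand, $H$ is increasing and concave, with $H(0)=0$. From $e^{-x}\le1-x+x^2/2$,

$$
H(3/2)\ge\log\tfrac{160}{129}>\tfrac3{14}>\tfrac12\log\tfrac32 .
$$

So $Y^2<3/2$, and concavity gives $s\ge H(Y^2)\ge Y^2/7$, a contradiction. ∎

Under a wave of activation, a line centred on the axon has one upstream arm and a centred cross has two. At equal $M$, the cross therefore recalls strictly better, with capacity $1/\pi$, and further branching improves recall again. This agrees with the trend simulated in [1] for recurrent networks. That trend was attributed there to the null space of the adjacency matrix. In the present setting null eigenvalues carry no weight, and the relevant spectral quantity is the integral in Eq. (5).

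## V. Conclusions

For large acyclic cells, the connectivity measurements of [1] determine associative recall through the single function $F$. It gives the final overlap and the steady capacity on regions exponentially large in the number of synapses. It also identifies the best and worst shapes and the best axon position. The proofs apply unchanged to lattices of any dimension.

Two questions remain open. When the axon lies within the convex hull of the dendrites, our results cover the first wave of activation but not the later feedback. Also, for a general shape above $\alpha_c$, we have not excluded spatially oscillating recall whose signal-to-noise ratio repeatedly drops below one. Corollary 6 excludes it for fans with at least three arms.
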